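\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\va}{{\bm a}}
\newcommand{\vb}{{\bm b}}
\newcommand{\vc}{{\bm c}}
\newcommand{\vt}{{\bm t}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the lower bound for tri-colored sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer $q\ge 2$ and put
$\theta=\min_{\beta>0}(1+\beta+\cdots+\beta^{q-1})\beta^{-(q-1)/3}$.
Kleinberg, Sawin and Speyer, relying on a companion paper of Pebody, showed that
$(\ZZ/q\ZZ)^n$ contains tri-colored sum-free sets of size
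$\theta^n e^{-2\sqrt{(2\log 2\log\theta)n}-O_q(\log n)}$.
We give a short proof of this bound which needs neither Pebody's theorem nor
entropy. It uses instead a coupling of three uniformly random points in a layer of
the grid $\{0,\ldots,q-1\}^n$. This coupling was found by Keevash and Lim for a
different problem. We obtain it directly, from the coefficients of
$(y-z)^i(z-x)^j(x-y)^k$ and one averaging step.
\end{abstract}

\section{Introduction}

Write $C_q=\ZZ/q\ZZ$. A family of triples $(\va_i,\vb_i,\vc_i)$ of elements of
$C_q^n$ is a (tri-colored) \newword{sum-free set with target $\vt$} if the
solutions of $\va_i+\vb_j+\vc_k=\vt$ are exactly those with $i=j=k$. The target is
immaterial, since all the $\vc_i$ can be translated at once. The largest size of
such a family is governed by the constant
\[
  \theta=\min_{\beta>0}\,(1+\beta+\cdots+\beta^{q-1})\,\beta^{-(q-1)/3}.
\]
In one direction, the polynomial method of Croot, Lev and Pach~\cite{CLP} and of
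Ellenberg and Gijswijt~\cite{EG} led Blasiak et al.\ to the following bound, which
we quote only for comparison.

\begin{theorem}[{\cite[Theorem 4.14]{BCCGNSU}}]\label{Upper}
When $q$ is a prime power, no sum-free set in $C_q^n$ has more than $3\theta^n$
elements.
\end{theorem}

In the other direction we have the theorem of Kleinberg, Sawin and
Speyer~\cite{KSS} and Pebody~\cite{Pebody}, which is the subject of this paper.

\begin{theorem}\label{Lower}
Let $q\ge2$ be any integer. For all large $n$, the group $C_q^n$ contains a
sum-free set of size at least
$\theta^n e^{-2\sqrt{(2\log 2\log\theta)n}-O_q(\log n)}$.
\end{theorem}

Interest in these sets comes from fast matrix multiplication~\cite{ASU,BCCGNSU},
from property testing~\cite{FK}, and from the arithmetic triangle removal lemma,
whose optimal exponent Fox and Lov\'asz~\cite{FL} determined with the help of
Theorem~\ref{Lower}. As Christandl, Vrana and Zuiddam~\cite{CVZ} point out, the
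constant $\theta$ occurs already in Strassen's work~\cite{Strassen} on truncated
polynomial multiplication.

The proof in~\cite{KSS} starts from a probability distribution on
$\{(a,b,c)\in\ZZ_{\ge0}^3:a+b+c=q-1\}$ whose three marginals are a truncated
geometric distribution of entropy $\log\theta$. That distribution is rounded, the
vectors with the resulting letter frequencies are counted by Stirling's formula,
and a sum-free set is extracted by hashing. The hard part is to show that the
distribution exists. Pebody does this by decomposing decreasing distributions into
simple pieces, inducting on $q$, and treating separately the pieces that the
induction misses. Norin~\cite{Norin} gives an explicit construction, with delicate
estimates for its positivity. Lov\'asz and Sauermann~\cite{LS} give a longer
argument that handles any number of summands.

We avoid this distribution altogether. Instead of prescribing the letter
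frequencies, we couple three \emph{uniformly} random vectors of
$\{0,\ldots,q-1\}^n$ with coordinate sum $(q-1)n/3$, in such a way that they add
up to $(q-1,\ldots,q-1)$. Uniformity can be reached by averaging over two
coordinates at a time, and for two coordinates there is a formula. Suitable letter
frequencies then exist by the pigeonhole principle, and nothing needs to be rounded.

The statements of our two coupling results are known. Theorem~\ref{Coupling} is a
case of a recent theorem of Keevash and Lim~\cite[Theorem 1.5]{KL}, which answers a
question of Lepsveridze and Sun~\cite{LSun} about ordinary sum-free subsets of the
lattice cube. Their proof is an induction on the dimension, using a fixed point
theorem and an ergodic Markov chain. Its base case, our Lemma~\ref{Intervals}, is
quoted from Perchet, Rigollet and Le Gouic~\cite[Proposition 15]{PRL}, who prove it
by an induction with several cases; it is also a special case of Pebody's theorem.
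We prove both results from scratch, without induction. Our contribution consists of
these short proofs and the deduction of Theorem~\ref{Lower} from
Theorem~\ref{Coupling}, which we have not seen elsewhere. The final hashing step is
that of~\cite{KSS}, slightly rearranged. It goes back to Coppersmith and
Winograd~\cite{CW}, Strassen~\cite{Strassen}, and Fu and Kleinberg~\cite{FK}.

Three outside facts are used: Bertrand's postulate and the Behrend--Elkin
progression-free sets, both as in~\cite{KSS}, and the log-concavity of a product of
log-concave polynomials.

\section{Notation}

Vectors are printed in bold, and logarithms are natural. Constants implied by
$O_q(\ )$ depend on $q$ alone. Until the last paragraph of the proof of
Theorem~\ref{Lower}, $n$ is a positive multiple of $3$. Put
\[
  m=q-1,\qquad d=mn/3,\qquad I=\{0,1,\ldots,m\},\qquad \vt=(m,\ldots,m)\in\ZZ^n .
\]
We work with the following \newword{layer} of the grid $I^n$, and with the triples
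in it that sum to $\vt$ in $\ZZ^n$:
\begin{align*}
  L&=\{\va\in I^n: a_1+\cdots+a_n=d\},\\
  V&=\{(\va,\vb,\vc)\in L^3:\va+\vb+\vc=\vt\}.
\end{align*}
The set $V$ is nonempty: give each of the three vectors the entry $m$ on its own
third of the positions, and $0$ elsewhere.

\section{Layers}

We need to know the size of $L$, and that $V$ can be weighted so as to cover $L$
evenly.

\begin{lemma}\label{LayerSize}
We have $\theta^n/(mn+1)\le |L|\le\theta^n$.
\end{lemma}

\begin{proof}
Write $(1+x+\cdots+x^m)^n=\sum_{j=0}^{mn}k_jx^j$. Then $|L|=k_d$ and
\[
  \theta^n=\min_{\beta>0}\sum_{j=0}^{mn}k_j\beta^{j-d}.
\]
The term $j=d$ gives the upper bound. A product of polynomials with positive,
log-concave coefficient sequences again has such a coefficient
sequence~\cite[Proposition 2]{Stanley}, so the ratios $k_{j+1}/k_j$ are
nonincreasing. Hence for $\beta=k_d/k_{d+1}$ the term $j=d$ is the largest of the
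$mn+1$ terms, which gives the lower bound.
\end{proof}

\begin{lemma}\label{Intervals}
Let $i,j,k\ge0$ be integers, and put $\ell_1=j+k$, $\ell_2=k+i$, $\ell_3=i+j$.
There are three random variables, uniform on $\{0,\ldots,\ell_1\}$,
$\{0,\ldots,\ell_2\}$ and $\{0,\ldots,\ell_3\}$ respectively, whose sum is always
$i+j+k$.
\end{lemma}

\begin{proof}
The polynomial $P=(y-z)^i(z-x)^j(x-y)^k$ has degrees $\ell_1,\ell_2,\ell_3$ in
$x,y,z$. For $a,b,c\ge0$, let $g(a,b,c)$ be $a!\,b!\,c!$ times the coefficient of
$x^ay^bz^c$ in $P$. Give a point of the box $0\le a\le\ell_1$, $0\le b\le\ell_2$,
$0\le c\le\ell_3$ the weight
\[
  w(a,b,c)=(-1)^{i+j+k}\,g(a,b,c)\,g(\ell_1-a,\ell_2-b,\ell_3-c).
\]
Since $x^{\ell_1}y^{\ell_2}z^{\ell_3}P(1/x,1/y,1/z)=(-1)^{i+j+k}P$, this weight is
a positive multiple of the square of the coefficient of $x^ay^bz^c$. So $w$ can be
normalized to a probability distribution, and it is supported on $a+b+c=i+j+k$
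because $P$ is homogeneous. By cyclic symmetry, it remains to show that the first
marginal is uniform.

With all indices nonnegative, set
\[
  f(a,a')=\sum_{(b+b',\,c+c')=(\ell_2,\ell_3)}g(a,b,c)\,g(a',b',c'),
\]
so that the total weight with first coordinate $a$ is $(-1)^{i+j+k}f(a,\ell_1-a)$.
As $P$ depends only on differences, $(\partial_x+\partial_y+\partial_z)P=0$; that is,
\[
  g(a+1,b,c)=-g(a,b+1,c)-g(a,b,c+1).
\]
Substituting this in the first factor, and using that $g$ vanishes outside the box,
we get
\[
  f(a+1,a')=-\sum_{(b+b',\,c+c')\in\{(\ell_2+1,\ell_3),\,(\ell_2,\ell_3+1)\}}
  g(a,b,c)\,g(a',b',c').
\]
Substituting in the second factor gives the same expression for $f(a,a'+1)$. Thus
$f(a+1,a')=f(a,a'+1)$, and $f(a,\ell_1-a)$ does not depend on $a$.
\end{proof}

\begin{theorem}\label{Coupling}
There is a random element $(\va,\vb,\vc)$ of $V$ such that each of $\va$, $\vb$ and
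$\vc$ is uniform on $L$.
\end{theorem}

\begin{proof}
By compactness, there is a probability distribution on $V$ whose marginals
$\mu_1,\mu_2,\mu_3$ minimize $\|\mu_1\|_2^2+\|\mu_2\|_2^2+\|\mu_3\|_2^2$. We show
that these marginals are uniform.

Fix positions $r\ne r'$, and partition $L$ into \newword{lines}, two vectors being
on the same line if they agree outside $r$ and $r'$. Sample $(\va,\vb,\vc)$, and let
\[
  e_1=a_r+a_{r'},\qquad e_2=b_r+b_{r'},\qquad e_3=c_r+c_{r'},
\]
so that $e_1+e_2+e_3=2m$. The lines through $\va,\vb,\vc$ are parametrized by their
$r$th entries, which range over the intervals $J_1,J_2,J_3$ given by
$J_s=\{x\in I:e_s-x\in I\}$. Lemma~\ref{Intervals} supplies random variables,
uniform on $J_1,J_2,J_3$, with sum $m$. Indeed, if every $e_s\le m$, take
$(i,j,k)=(m-e_1,m-e_2,m-e_3)$. If, say, $e_1>m$, take $(i,j,k)=(0,e_3,e_2)$ and add
$e_1-m$ to the first variable.

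Move $\va,\vb,\vc$ along their lines so that these variables become their $r$th
entries. The entries in position $r'$ then sum to $m$ too, so the new triple is in
$V$. Given the old triple, each new vector is uniform on its line. The effect on
each $\mu_s$ is therefore to average it over every line. This strictly decreases
$\|\mu_s\|_2$ unless $\mu_s$ is already constant on every line, so by minimality it
is.

This holds for all $r\ne r'$. Any vector of $L$ can be turned into any other,
within $L$, by repeatedly moving a unit from an entry that is too large to an entry
that is too small. Each such move stays on a line, so each $\mu_s$ is constant on
$L$.
\end{proof}

\begin{remark}
The weights in Lemma~\ref{Intervals} come from the representation theory of
$SU(2)$. Up to normalization they are the squares of Wigner's $3j$ symbols, of which
$P$ is the classical generating function (see~\cite{Bargmann}), and the computation
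above verifies one of their orthogonality relations. Resampling two coordinates
while conserving their sum is the idea of Kac's collision model~\cite{Kac}.
\end{remark}

\section{The construction}

Permuting the $n$ positions splits $L$ into at most $(n+1)^q$ orbits, since an
orbit is determined by how often each element of $I$ occurs. Put
\[
  \nu=\frac{|L|}{3(n+1)^q}.
\]
The orbits of size less than $\nu$ cover less than a third of $L$. So, with
positive probability, all three vectors of Theorem~\ref{Coupling} avoid them. We
may thus fix orbits $A,B,C$, each of size at least $\nu$, such that
\[
  E=V\cap(A\times B\times C)
\]
is nonempty. Call two distinct triples of $E$ \newword{neighbors} if they have the
same first, second or third vector. By symmetry, every element of $A$ is the first
vector of exactly $|E|/|A|$ triples, and likewise for $B$ and $C$. Hence
$|E|\ge\nu$, and each triple has at most $3|E|/\nu$ neighbors.

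Use Bertrand's postulate to pick a prime $p$ with
\begin{equation}\label{eq:p}
  6q\,|E|/\nu\le p\le 12q\,|E|/\nu .
\end{equation}
In particular $p\ge 6q$. By the theorem of Behrend~\cite{Behrend}, in the form due
to Elkin~\cite{Elkin}, for every $N\ge1$ the set $\{1,\ldots,N\}$ has a subset of
size $\Omega\bigl(Ne^{-2\sqrt{2\log2\log N}}\bigr)$ with no nontrivial three-term
arithmetic progression. Taking $N=(p-1)/2$, we obtain a set $S\subset\FF_p$ in
which $s_1+s_2=2s_3$ forces $s_1=s_2=s_3$, and with
\begin{equation}\label{eq:S}
  |S|/p\ge e^{-2\sqrt{2\log2\log p}-O(1)}.
\end{equation}

Choose a homomorphism $h:\ZZ^n\to\FF_p$ and elements $u,v\in\FF_p$, uniformly and
independently. The \newword{label} of $(\va,\vb,\vc)\in E$ is
$(h(\va)+u,\,h(\vb)+v)$. Let $F$ consist of the triples of $E$ whose label
\begin{enumerate}
\item[(i)] differs from the labels of all their neighbors, and
\item[(ii)] has the form $(s,s)$ with $s\in S$.
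\end{enumerate}

\begin{lemma}\label{SumFree}
Whatever $h,u,v$ are, $F$ reduces modulo $q$ to a sum-free set in $C_q^n$ with
target $\vt$ and size $|F|$.
\end{lemma}

\begin{proof}
Reduction modulo $q$ is injective on $I^n$, and each triple of $F$ sums to $\vt$.
Let $(\va_i,\vb_i,\vc_i)\in F$ have label $(s_i,s_i)$ for $i=1,2,3$, and suppose
that $\va_1+\vb_2+\vc_3\equiv\vt\pmod q$. We must show that the three triples
coincide.

The entries of $\va_1+\vb_2+\vc_3$ are nonnegative and congruent to $m$, hence at
least $m$. They add up to $3d=mn$, so all of them equal $m$. Thus
$(\va_1,\vb_2,\vc_3)\in E$, and $\va_1+\vb_2=\vt-\vc_3=\va_3+\vb_3$. Applying $h$
gives $s_1+s_2=2s_3$, so $s_1=s_2=s_3$. Now $(\va_1,\vb_2,\vc_3)$ has the same label
as each of the three given triples, and shares a vector with each. By (i), it is
equal to each.
\end{proof}

\begin{lemma}\label{Size}
We have $\displaystyle \EE|F|\ge\frac{\nu}{24q}\cdot\frac{|S|}{p}$.
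\end{lemma}

\begin{proof}
Two distinct triples of $E$ differ in their first or second vector, and they still
do so modulo $p$, as $p>q$. So they have the same label with probability at most
$1/p$. A given triple therefore fails (i) with probability at most
$3|E|/(\nu p)\le1/2$. Condition (i) depends only on $h$. For fixed $h$ the label is
uniform on $\FF_p^2$, so (ii) holds with probability $|S|/p^2$. Hence
$\EE|F|\ge|E||S|/(2p^2)$, and $|E|/p\ge\nu/(12q)$ by~\eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
By Lemma~\ref{LayerSize}, $\nu\ge\theta^ne^{-O_q(\log n)}$. A triple of $E$ is
determined by its first two vectors, so $|E|\le|L|^2$. With~\eqref{eq:p} and
Lemma~\ref{LayerSize}, this gives $p\le36q(n+1)^q\theta^n$, and so
\[
  \sqrt{\log p}\le\sqrt{n\log\theta}+O_q\bigl(\sqrt{\log n}\bigr).
\]
By Lemma~\ref{Size} and~\eqref{eq:S}, some choice of $h,u,v$ has
\[
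  |F|\ge\theta^ne^{-2\sqrt{(2\log2\log\theta)n}-O_q(\log n)},
\]
and by Lemma~\ref{SumFree} this yields the required sum-free set.

Finally, if $n$ is not a multiple of $3$, apply this to the largest multiple of $3$
below $n$, and pad all vectors and the target with zeros. This costs a factor of at
most $\theta^2$, which the error term absorbs.
\end{proof}

The constant $2\sqrt{2\log 2}$ enters only through~\eqref{eq:S}. Here, just as
in~\cite{KSS}, it can be lowered by using the denser progression-free sets of
Elsholtz, Hunter, Proske and Sauermann~\cite{EHPS} or of Elsholtz and
Roth~\cite{ER}.

\end{document}
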